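\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\XX}{\mathcal X}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem*{notation*}{Notations}
\numberwithin{equation}{section}

\begin{document}

\title{Improvement of Falconer's single distance estimate for well-spaced sets in every dimension $d\geq4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\tableofcontents}

\begin{abstract}
Choose one point in each of the $N$ cells of a cubical grid in $[0,1)^d$. The Fourier transform of the sphere shows that the distances between these points are regularly distributed down to the scale $N^{-2/(d+1)}$, which corresponds to Falconer's exponent $(d+1)/2$. For every $d\geq4$ we go below this scale by an explicit power of $N$. We obtain an asymptotic formula, with an effective error term, at every prescribed distance. The proof rests on a fourth moment over spheres of fixed radius, and on an upper bound for the number of almost concyclic quadruples in a separated set.
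\end{abstract}

\section{Introduction}

The Fourier analytic approach to distance sets and its history are presented in the book \cite{Ma}. We are concerned with the form of the problem in which the distance is prescribed in advance.

Let $M$ be a positive integer, put $N=M^d$, and cut $[0,1)^d$ into $N$ half-open cubes of side $1/M$, called \emph{cells}. A subset of $[0,1)^d$ is \emph{well spaced} if it has at most one point in each cell, and \emph{well distributed} if it has exactly one. For well-spaced sets $P,Q$ we write
$$
\mathcal D(r,\delta):=\#\{(p,q)\in P\times Q:\ r<|p-q|\leq r+\delta\}.
$$
The classical result is the following discrete version of an estimate of Falconer \cite{F}; compare \cite{IJL}.

\begin{theorem}[Falconer]\label{th:classical}
Let $d\geq2$ and $r_0>0$. For $r\geq r_0$ and $\delta>0$ we have
$$
\mathcal D(r,\delta)\ll \delta N^2+N^{2-2/(d+1)}.
$$
\end{theorem}

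\begin{remark}
If $\delta=N^{-1/s}$, the $\delta$-neighbourhood of $P$ is a model of an $s$-dimensional set, and the first term dominates exactly when $s\geq(d+1)/2$. The exponent $2/(d+1)$ cannot be replaced by a number larger than $2/d$, because the squared distances in $M^{-1}\mathbb Z^d$ are multiples of $M^{-2}$.
\end{remark}

The exponent $(d+1)/2$ has been examined from several sides.
\begin{itemize}
\item Mattila and Sj\"olin \cite{MS} proved that above this dimension a distance set contains an interval. If one only asks for positive measure, the threshold can be lowered, see for instance \cite{DZ,GIOW}. Those arguments average over the distance.
\item For general measures, Falconer's estimate at a single distance is sharp when $d=2,3$. It is also sharp in every dimension for a suitable smooth norm with nonvanishing curvature. These examples, for which see Iosevich and Senger \cite{IS}, leave open the Euclidean case in dimensions $d\geq4$. Related bounds are given in \cite{OO}.
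\item For exact distances the exponent $2-2/(d+1)$ also comes from polynomial partitioning, under a nondegeneracy assumption \cite{FPSSZ}. Zahl \cite{Z} improved it in $\RR^3$ by studying circles. These are upper bounds for exact incidences, and they do not produce pairs at a given approximate distance.
\end{itemize}

We prove that for every $d\geq4$ the number $2/(d+1)$ in Theorem \ref{th:classical} can be replaced by
\begin{equation}\label{eq:alpha}
\alpha_d:=\frac{2(1+\gamma)}{d+1},\qquad \gamma:=\frac1{30d^2},
\end{equation}
and that an asymptotic formula holds to this accuracy (Theorem \ref{th:main}). Thus Falconer's exponent is not optimal for well-spaced sets in any of these dimensions. We know of no earlier result of this kind in the literature. General measures are not treated here.

Section \ref{sec:prelim} collects the tools. In Section \ref{sec:flat} we estimate a fourth moment over hyperplanes. The induction used there follows the high-low method of Guth, Solomon and Wang \cite{GSW}, which Bradshaw \cite{Br} applied to well-spaced points and tubes in all dimensions. In Section \ref{sec:circles} we combine it with the decoupling theorem of Bourgain and Demeter \cite{BD} to count almost concyclic quadruples. Section \ref{sec:spheres} contains the fourth moment over spheres of fixed radius. The main theorem and its consequences are stated and proved in Section \ref{sec:main}.

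\begin{notation*}
From now on $d\geq4$. We put $\widehat f(\lambda)=\int f(u)e^{-i\lambda\cdot u}\,du$, and call the support of $\widehat f$ the spectrum of $f$. The letter $\ve$ denotes an arbitrarily small positive number, not always the same. Implicit constants may depend on $d$, on $\ve$ and on the functions and numbers declared to be fixed, but never on the point sets. In each proof all quantities are bounded by powers of one large parameter. A term is \emph{negligible} if it is smaller than every fixed negative power of that parameter.
\end{notation*}

\section{Preliminary lemmas}\label{sec:prelim}

We fix an even Schwartz function $\phi$ such that $\widehat\phi$ is nonincreasing on $[0,\infty)$, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. We define the real function $\psi_0$ by
$$
\widehat\psi_0(\lambda):=\widehat\phi(\lambda)-\widehat\phi(100\lambda).
$$
Then $\widehat\psi_0\geq0$, its support lies in $1/100\leq|\lambda|\leq2$, and it equals $1$ for $1/50\leq|\lambda|\leq1$. We also fix a Schwartz function $\kappa\geq0$ with spectrum in $[-1,1]$ and $\kappa\geq1$ on $[-1,1]$.

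\begin{definition}
For $X\geq1$, an \emph{$X$-set} is a subset $\XX$ of $[0,1]^d$ whose points are at mutual distances at least $1/X$. We write $n:=X^d$, so that $\#\XX\ll n$, and
$$
G(z,\xi):=\sum_{x\in\XX}\psi_0(z+x\cdot\xi)\qquad(z\in\RR,\ \xi\in\RR^d).
$$
\end{definition}

\begin{lemma}\label{l:basic}
For an $X$-set $\XX$ and a fixed Schwartz function $\psi$ we have
\begin{gather}
\sum_{x\in\XX}|\psi(z+x\cdot\xi)|\ll n/X\qquad(|\xi|\gg X),\label{eq:sup}\\
\int_{|\xi|\leq\Xi}\int_\RR G^2\,dz\,d\xi\ll \#\XX\,(X+\Xi)^d.\label{eq:L2}
\end{gather}
\end{lemma}

\begin{proof}
A slab of width $O(1/X)$ contains $O(n/X)$ points of $\XX$, which gives \eqref{eq:sup}. By Plancherel's formula, the inner integral in \eqref{eq:L2} is a constant multiple of $\int\widehat\psi_0(\lambda)^2|\sum_xe^{i\lambda x\cdot\xi}|^2d\lambda$. Majorize the indicator function of the ball by a nonnegative function of integral $O((X+\Xi)^d)$ whose spectrum has radius less than $1/(100X)$. Only the diagonal terms remain.
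\end{proof}

The next lemma is a form of the majorant principle, see \cite[Chapter 7]{Mo}.

\begin{lemma}\label{l:major}
If $\psi_x$ $(x\in\XX)$ are Schwartz functions with $|\widehat\psi_x|\leq\widehat\psi_0$, then
$$
\int_{|\xi|\leq\Xi}\int_\RR\Big|\sum_{x\in\XX}\psi_x(z+x\cdot\xi)\Big|^4dz\,d\xi\ll\int_{|\xi|\leq\Xi}\int_\RR G^4\,dz\,d\xi.
$$
\end{lemma}

\begin{proof}
Take a smooth even $w\geq0$, supported in the unit ball, with $\widehat w\geq0$ and $w(0)>0$. Integrate the fourth power on the left against $w((\xi-\xi_0)/\Xi)$ and expand it. We get a sum over $x_1,\dots,x_4$ of integrals over $\lambda_1+\lambda_2=\lambda_3+\lambda_4$. Apart from a common positive factor, the integrands have modulus at most
$$
\widehat w\big(\Xi(\lambda_1x_1+\lambda_2x_2-\lambda_3x_3-\lambda_4x_4)\big)\prod_{i=1}^4\widehat\psi_0(\lambda_i),
$$
and they equal this expression when $\xi_0=0$ and all $\psi_x=\psi_0$. It remains to sum over $O(1)$ points $\xi_0$.
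\end{proof}

We shall use the following case of \cite[Theorem 1.2]{BD}. The cone in it is a linear image of the light cone in $\RR^{d+2}$.

\begin{theorem}[Bourgain--Demeter]\label{th:BD}
Let $R\geq1$ and cut $[0,1]^d$ into cubes $c$ of side $\asymp R^{-1/2}$. Suppose that the spectrum of $F_c\in L^4(\RR^{d+2})$ lies within $O(1/R)$ of
$$
\{\lambda(1,x,|x|^2):\ x\in c,\ 1/100\leq\lambda\leq2\}.
$$
Then $\|\sum_cF_c\|_4^4\ll R^{(d-2)/2+\ve}\big(\sum_c\|F_c\|_4^2\big)^2$.
\end{theorem}

\section{A fourth moment over hyperplanes}\label{sec:flat}

\begin{proposition}\label{p:flat}
Let $\XX$ be an $X$-set, $\Xi\geq1$ and $|\widehat\psi_x|\leq\widehat\psi_0$. Then
$$
\int_{|\xi|\leq\Xi}\int_\RR\Big|\sum_{x\in\XX}\psi_x(z+x\cdot\xi)\Big|^4dz\,d\xi
\ll(X\Xi)^\ve\Big\{n^4+n^3\Xi^{d-2}\Big(1+\frac{\Xi}{X^2}\Big)^2\Big\}.
$$
\end{proposition}

\begin{proof}
By Lemma \ref{l:major} it is enough to consider $G$. The region $|\xi|\leq X$ contributes $O(n^4)$, by \eqref{eq:L2} and $G\ll n$.

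Let $Y\geq8$ be an integer, to be chosen at the end. Until then, implicit constants do not depend on $Y$. Let $a(X,\Xi)$ be the least number $a\geq Y^2$ such that
$$
\int_{L\leq|\xi|\leq2L}\int_\RR G^4\,dz\,d\xi\leq a\,n^3L^{d-2}
$$
for all $X$-sets and all $L$ with $X\leq L\leq\Xi$. It is nondecreasing in $\Xi$, and Lemma \ref{l:basic} gives
\begin{equation}\label{eq:atriv}
a(X,\Xi)\ll Y^2+(\Xi/X)^2.
\end{equation}
We claim that
\begin{equation}\label{eq:rec}
a(X,\Xi)\leq C\sqrt{a(X,4\Xi/Y)\;a(X/Y,4\Xi/Y)}\qquad(X\geq Y),
\end{equation}
where $C=C(d)$. Call the two factors under the root $a_1$ and $a_2$. By \eqref{eq:atriv} we need only consider $4XY\leq L\leq\Xi$. Then $L/Y\geq\sqrt L$, so terms decaying rapidly in $L/Y$ are negligible. Let $S$ and $S^*$ be the sets of $(z,\xi)$ with $L\leq|\xi|\leq2L$ and $L/2\leq|\xi|\leq4L$, respectively. The part of $S$ where $|z|\geq4dL$ is negligible.

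\medskip
\emph{Local orthogonality.} Let $\omega$ be the convolution of $\kappa$ and $(1+|u|)^{-2}$. It has spectrum in $[-1,1]$, and $\omega(u)\asymp(1+|u|)^{-2}$. Put
$$
U(z,\xi):=\sum_{x\in\XX}\omega\big((z+x\cdot\xi)/Y\big).
$$
Then $G\ll U$, and $U(y)\ll(1+|y-y'|/Y)^2U(y')$ for $y,y'\in\RR^{d+1}$.

Cut $[0,1]^d$ into cubes $c$ of side $1/Y$ and write accordingly $G=\sum_cG_c$. For a cube $D\subset\RR^{d+1}$ of side $Y$, let $w_D$ be a Schwartz function adapted to $D$, at least $1$ on $D$, with spectrum of radius $O(1/Y)$. The spectrum of $G_c$ consists of points $\lambda(1,x)$ with $x\in c$ and $|\lambda|\asymp1$. Hence the spectra of the functions $w_DG_c$ have bounded overlap, and
$$
\int_DG^4\ll\Big(\sup_DU\Big)^2\sum_c\int|w_DG_c|^2 .
$$
We sum over cubes $D$ covering $S$. Apart from a negligible term, this yields
\begin{equation}\label{eq:local}
\int_SG^4\ll\int_{S^*}U^2\sum_cG_c^2 .
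\end{equation}

\emph{The function $U$.} Write $b=100$, and let $m\geq0$ be the largest integer with $b^m\leq L/(2XY)$. On the spectrum of $\omega$ we have $1=\widehat\phi(b^m\lambda)+\sum_{j<m}\widehat\psi_0(b^j\lambda)$. Insert this into the definition of $U$. By \eqref{eq:sup}, the first term contributes $O(b^{-m}n/X)=O(nY/L)$ on $S^*$. The term of index $j$ contributes
$$
V_j(z,\xi):=b^{-j}\int_\RR\omega(u)\,G\Big(\frac{z-Yu}{b^jY},\frac{\xi}{b^jY}\Big)du .
$$
By Minkowski's inequality and the definition of $a_1$,
$$
\int_{S^*}V_j^4\ll b^{-4j}(b^jY)^{d+1}a_1n^3\Big(\frac L{b^jY}\Big)^{d-2}=b^{-j}Y^3a_1n^3L^{d-2}.
$$
So, with $V=\sum_jV_j$,
\begin{equation}\label{eq:U}
U=V+O(nY/L)\ \text{ on }S^*,\qquad\int_{S^*}V^4\ll Y^3a_1n^3L^{d-2}.
\end{equation}

\emph{The square function.} At a point $(z,\xi)$ of $S^*$, the function $G_c$ is negligible unless $c$ lies within $1/Y$ of the hyperplane $z+x\cdot\xi=0$. This leaves $O(Y^{d-1})$ cubes. After a dilation by $Y$, the set $\XX\cap c$ becomes an $(X/Y)$-set. Therefore, up to a negligible term,
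\begin{equation}\label{eq:sq}
\begin{split}
\int_{S^*}\Big(\sum_cG_c^2\Big)^2&\ll Y^{d-1}\sum_c\int_{S^*}G_c^4\\
&\ll Y^{d-1}\,Y^{d}\,Y^d\,a_2\Big(\frac n{Y^d}\Big)^3\Big(\frac LY\Big)^{d-2}=Y^{1-d}a_2n^3L^{d-2}.
\end{split}
\end{equation}
Moreover $\int_{S^*}\sum_cG_c^2\ll nL^d$ by \eqref{eq:L2}. From \eqref{eq:local}--\eqref{eq:sq} and the Cauchy--Schwarz inequality we obtain
$$
\int_SG^4\ll n^3L^{d-2}\big(Y^2+Y^{(4-d)/2}\sqrt{a_1a_2}\big).
$$
Since $d\geq4$ and $a_1,a_2\geq Y^2$, this proves \eqref{eq:rec}.

\medskip
\emph{Solving the recursion.} Choose $Y$ so large that $\ell:=\log Y$ satisfies
$$
\ve(\ell-\log4)\geq\log C+2\log4+1,
$$
and put $h(v):=2\sqrt{v^2+\ell^4}$. As $|h'|\leq2$ and $0\leq h''\leq2/\ell^2$, we have
\begin{equation}\label{eq:h}
\tfrac12\big\{h(v+\log4-\ell)+h(v+\log4+\ell)\big\}\leq h(v)+2\log4+1 .
\end{equation}
We show that, for a suitable constant $C_Y$ and all $X,\Xi\geq1$,
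\begin{equation}\label{eq:ansatz}
\log a(X,\Xi)\leq h\big(\log(\Xi/X^2)\big)+\ve\log\Xi+C_Y .
\end{equation}
If $X<Y$ or $\Xi<XY$, this follows from \eqref{eq:atriv}. Otherwise $1\leq4\Xi/Y\leq\Xi/2$, and by induction on $\lfloor\log_2\Xi\rfloor$ we may apply \eqref{eq:ansatz} to $a_1$ and $a_2$. With $v=\log(\Xi/X^2)$, the two arguments of $h$ are $v+\log4\mp\ell$. Thus \eqref{eq:rec}, \eqref{eq:h} and the choice of $Y$ give \eqref{eq:ansatz}.

Finally $a(X,\Xi)\leq a(X,\max(\Xi,X^2))\ll(X\Xi)^{2\ve}(1+\Xi/X^2)^2$, and we sum over dyadic values of $L$.
\end{proof}

\section{Almost concyclic quadruples}\label{sec:circles}

Four points of a plane lie on a circle when their affine relation is also satisfied by the squares of their norms. We first show that averaging over a small quadratic term produces a gain in Proposition \ref{p:flat}.

\begin{lemma}\label{l:thick}
Let $\XX$ be an $X$-set, $1\leq R\leq X^{1/3}$ and $X\leq\Xi\leq X^2$. Put $\mathcal G(z,\xi,\tau):=\sum_{x\in\XX}\psi_0(z+x\cdot\xi+|x|^2\tau)$. Then
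$$
\frac1R\int_{|\tau|\leq R}\int_{|\xi|\leq\Xi}\int_{|z|\leq\Xi}\mathcal G^4
\ll X^\ve\Big\{\frac{n^4}R+\frac{n^3\Xi^{d-2}}{\sqrt R}\Big(1+\frac{\Xi\sqrt R}{X^2}\Big)^2\Big\}.
$$
\end{lemma}

\begin{proof}
Since $\psi_0$ is real, we may replace it by its part with positive spectrum. Write $\mathcal G=\sum_c\mathcal G_c$, with the cubes $c$ of Theorem \ref{th:BD}. For fixed $\tau$, the term $|x|^2\tau$ only translates the function attached to $x$. So Proposition \ref{p:flat} applies after dilating $c$ to the unit cube. For $L\geq X$ and every $\tau$ it gives
\begin{equation}\label{eq:caps}
\sum_c\int_{|\xi|\leq L}\int_\RR|\mathcal G_c|^4dz\,d\xi\ll L^\ve R^{1-d}\Big\{\frac{n^4}R+n^3L^{d-2}\Big(1+\frac{L\sqrt R}{X^2}\Big)^2\Big\}.
\end{equation}

Cover the domain of integration by cubes $D$ of side $R$. Let $w_D$ be Schwartz functions adapted to them, at least $1$ on $D$ and with spectrum of radius $O(1/R)$. Suppose that all but $k$ of the $\mathcal G_c$ are negligible on $D$. Apply Theorem \ref{th:BD} to the remaining functions $w_D\mathcal G_c$, and then the Cauchy--Schwarz inequality. Up to a negligible term,
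$$
\int_D|\mathcal G|^4\ll R^{(d-2)/2+\ve}\,k\sum_c\int|w_D\mathcal G_c|^4 .
$$
When we sum over $D$, the tails of the weights are harmless, because \eqref{eq:caps} is uniform in $\tau$ and grows polynomially in $L$. Let $(z_0,\xi_0,\tau_0)$ be the centre of $D$.
\begin{itemize}
\item If $|\xi_0|\leq X$, we use $k\ll R^{d/2}$ and \eqref{eq:caps} with $L=X$. After division by $R$, these cubes contribute $\ll X^\ve(n^4/R+n^3X^{d-2})\ll X^\ve n^4/R$.
\item If $|\xi_0|>X$ and $x$ is at distance at least $R^{-1/2}$ from the hyperplane $z_0+x\cdot\xi_0=0$, then on $D$
$$
\big|z+x\cdot\xi+|x|^2\tau\big|\geq XR^{-1/2}-O(R).
$$
The corresponding terms are negligible, so $k\ll R^{(d-1)/2}$. Now \eqref{eq:caps} with $L=\Xi$ gives the required bound.\qedhere
\end{itemize}
\end{proof}

\begin{definition}\label{def:circ}
Fix $C_0\geq1$. A quadruple $(x_1,\dots,x_4)$ in an $X$-set is \emph{$(\Xi,R)$-circular} if all altitudes of the triangle $x_1x_2x_3$ are at least $1/X$, and there are real $\mu_1,\mu_2,\mu_3$ with $\sum\mu_i=1$, $1/8\leq|\mu_i|\leq1$ and
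$$
\Big|x_4-\sum\mu_ix_i\Big|\leq\frac{C_0}{\Xi},\qquad\Big||x_4|^2-\sum\mu_i|x_i|^2\Big|\leq\frac{C_0}R .
$$
We denote by $W(\Xi,R)$ the sum of $1/\mathrm{area}(x_1x_2x_3)$ over these quadruples.
\end{definition}

\begin{proposition}\label{p:circ}
There is a constant $C_1$ such that, for $1\leq R\leq X^{1/3}$ and $C_1XR\leq\Xi\leq X^2$,
$$
W(\Xi,R)\ll X^\ve n^3\Big\{\frac n{R\,\Xi^{d-2}}+\frac1{\sqrt R}\Big(1+\frac{\Xi\sqrt R}{X^2}\Big)^2\Big\}.
$$
\end{proposition}

\begin{proof}
Take an even $w\geq0$, supported in the unit ball of $\RR^{d+2}$, with $\widehat w\geq0$ everywhere and $\widehat w\geq1$ on a large fixed ball. The integral of $\mathcal G^4\,w(z/\Xi,\xi/\Xi,\tau/R)$ is a positive constant times
$$
\Xi^{d+1}R\sum_{x_1,\dots,x_4}\int_{\RR^4}\widehat w\Big(\Xi\sum\lambda_i,\ \Xi\sum\lambda_ix_i,\ R\sum\lambda_i|x_i|^2\Big)\prod\widehat\psi_0(\lambda_i)\,d\lambda .
$$
All the integrands are nonnegative. Consider a circular quadruple whose triangle has area $A$, and the vectors
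$$
\lambda=s(\mu_1,\mu_2,\mu_3,-1)+(\lambda_1',\lambda_2',\lambda_3',0)
$$
with $1/3\leq s\leq1/2$, $|\sum\lambda_i'|\leq1/\Xi$ and $|\sum\lambda_i'(x_i-x_1)|\leq1/\Xi$. They fill a set of volume $\asymp\Xi^{-3}/A$. The condition on the altitudes gives $\lambda_i'\ll X/\Xi\leq1/(C_1R)$. Hence $1/50\leq|\lambda_i|\leq1$ if $C_1$ is large, and the argument of $\widehat w$ is bounded. The whole expression is therefore $\gg\Xi^{d-2}R\,W(\Xi,R)$. We conclude by Lemma \ref{l:thick}.
\end{proof}

\section{A fourth moment over spheres of fixed radius}\label{sec:spheres}

From now on $N=M^d$ is large, $\gamma$ is given by \eqref{eq:alpha}, and
$$
T_0:=N^{2/(d+1)},\quad R:=T_0^{1/(5d)},\quad\rho:=\big(R^{3/4}/N\big)^{1/(2d-2)},\quad X:=M\rho .
$$
As before $n=X^d=N\rho^d$. The parameter $T$ satisfies $T_0^{1-\gamma}\ll T\ll T_0^{1+\gamma}$. We shall use the relations
\begin{equation}\label{eq:par}
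\begin{gathered}
n\rho^{d-2}=R^{3/4},\qquad X\geq R^3,\qquad T\rho^2\geq R^3,\qquad X\rho\leq R^{-2},\\
\rho^{-1}\leq X^2R^{-3/8},\qquad n/(\rho T)\geq T_0^{1/5},\qquad M/T\leq T_0^{-1/3}.
\end{gathered}
\end{equation}
The first is the definition of $\rho$. For the next three, note that $R^3\leq T_0^{3/20}$, whereas
$$
X\geq T_0^{\frac{(d+1)(d-2)}{4d(d-1)}}\geq T_0^{5/24},\quad T_0\rho^2\geq T_0^{\frac{d-3}{2(d-1)}}\geq T_0^{1/6},\quad X\rho\leq R^{1/4}T_0^{-1/(2d)}.
$$
The fifth is an equality for $d=4$. For $d\geq5$ it follows from $\rho^{-1}\leq X^{5/3}$. The last two follow from $n/\rho\geq\sqrt N\geq T_0^{5/4}$ and $M\leq T_0^{5/8}$.

We fix $t_0\in(0,1)$ and a real Schwartz function $\psi$ with spectrum in $1\leq|\lambda|\leq4$. Let $t_0\leq t\leq1/t_0$, let $B$ be a cube of side $\rho$, and let $P_B\subset B$ be a set with mutual distances at least $1/M$. Dilating $B$ to the unit cube turns $P_B$ into an $X$-set.

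\begin{proposition}\label{p:sphere}
If $f(q)=\sum_{p\in P_B}a_p\,\psi\big(T(|p-q|^2-t)\big)$ with $-1\leq a_p\leq1$, then
$$
\int_{\RR^d}f(q)^4\,dq\ll T^\ve R^{-1/4}\frac{n^3}{T^3\rho^2}.
$$
\end{proposition}

For $p_1,\dots,p_4\in P_B$ we put $\Phi_i(q):=|p_i-q|^2-t$ and
$$
I(p_1,\dots,p_4):=\int_{\RR^d}\prod_{i=1}^4\psi(T\Phi_i(q))\,dq .
$$
The region where some $|\Phi_i|$ exceeds $T^{\ve-1}$ makes a negligible contribution.

If the triangle $p_1p_2p_3$ has area $A>0$, we can use the following coordinates. Put the origin at its circumcentre and write $q=(q',\sqrt y\,\vartheta)$, with $q'$ in its plane, $y>0$ and $\vartheta\in S^{d-3}$. The differences $\Phi_i-\Phi_1$ are linear in $q'$ and determine it, and then $\Phi_1$ determines $y$. Thus
\begin{equation}\label{eq:coord}
dq=\frac1{16A}\,y^{(d-4)/2}\,d\Phi_1\,d\Phi_2\,d\Phi_3\,d\vartheta .
\end{equation}

\begin{lemma}\label{l:three}
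Let $p_1,p_2,p_3\in B$ be distinct and $0<u\leq t_0/2$. The set where $|\Phi_1|,|\Phi_2|\leq u$ has volume $\ll u^2/|p_1-p_2|$. If $a$ and $b$ are the largest and the smallest of the three distances $|p_i-p_j|$, then the set where $|\Phi_1|,|\Phi_2|,|\Phi_3|\leq u$ has volume $\ll u^3/(a^2b)$.
\end{lemma}

\begin{proof}
The first set lies in the intersection of a spherical shell of thickness $O(u)$ and a slab of width $O(u/|p_1-p_2|)$. This gives the first bound.

Let $c>0$ be a small constant. If $A\geq ca^2b$, the second bound follows from \eqref{eq:coord}. Otherwise assume $a=|p_1-p_2|$, and let $p'=\mu p_1+(1-\mu)p_2$, $0\leq\mu\leq1$, be the foot of the altitude from $p_3$. Then $|p_3-p'|\leq2cab\leq b/2$, so $\mu(1-\mu)a^2\geq ab/4$. On our set,
$$
\mu\Phi_1+(1-\mu)\Phi_2-\Phi_3=\mu(1-\mu)a^2+O(cab).
$$
Hence the set is empty unless $ab\ll u$. In that case the first bound implies the second.
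\end{proof}

Given a quadruple in $P_B$, let $a$ be its diameter and $A$ the largest area of a triangle with vertices in it. We call the quadruple \emph{thin} if $A\leq a/M$, and \emph{thick} otherwise.

Number a thick quadruple so that $p_1p_2p_3$ has area $A$, and write
$$
p_4=\sum_{i=1}^3\mu_ip_i+he,\qquad\Delta:=|p_4|^2-\sum_{i=1}^3\mu_i|p_i|^2 .
$$
Here $\sum\mu_i=1$, $h\geq0$, the unit vector $e$ is normal to the plane of the triangle, and the origin lies in this plane. The maximality of $A$ gives $|\mu_i|\leq1$, and shows that $h$ is at most the smallest altitude of the triangle. In particular the triangle has diameter $\asymp a$, and $h\ll A/a$. All its altitudes exceed $1/M$. The number $\Delta$ does not depend on the position of the origin in the plane, so $\Delta\ll\rho^2$.

\begin{lemma}\label{l:four}
For a thick quadruple, $I(p_1,\dots,p_4)$ is negligible unless $h\ll\rho^2$ and $|\mu_i|\geq1/8$ for $i=1,2,3$. Apart from a negligible term,
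$$
I(p_1,\dots,p_4)\ll\frac{T^\ve}{T^3A}\,(1+T|\Delta|)^{-1/2}.
$$
\end{lemma}

\begin{proof}
We have $\Phi_4=\sum\mu_i\Phi_i+\Delta-2h\,e\cdot q$. Use \eqref{eq:coord} with $w_i=T\Phi_i$, and insert a smooth cutoff $\chi(T^{-\ve}w)$. Up to a negligible term, $16AT^3I$ equals
$$
\int_{\RR^3}\chi(T^{-\ve}w)\,y^{(d-4)/2}\prod_{i=1}^3\psi(w_i)\int_{S^{d-3}}\psi\big(\mu\cdot w+T\Delta-L\,e\cdot\vartheta\big)\,d\vartheta\,dw,
$$
where $L=L(w):=2Th\sqrt y$.

We first check that $L$ varies slowly. Put $\sigma:=a/(TA)$, so that $1/T\ll\sigma\leq M/T$ and $Th\sigma\ll1$. The circumradius $|p_1|$ is $\ll a^3/A\ll M\rho^2\leq R^{-2}$. The point $q'$ is a linear function of $w$ with coefficients $O(\sigma)$, and $y=t+w_1/T-|p_1-q'|^2$. So on the support of the cutoff we have $y\asymp1$ and $\partial^\beta\sqrt y\ll\sigma^{|\beta|}$. Moreover
$$
\nabla L\ll h+|p_1|+T^\ve\sigma=o(1),\qquad\partial^\beta L\ll\sigma^{|\beta|-1}\quad(|\beta|\geq2).
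$$

Suppose that $|\mu_i|<1/8$. Write $\psi(w_i)$ and the innermost $\psi$ as Fourier integrals, with frequencies $\lambda$ and $\lambda'$. The derivative of the resulting phase with respect to $w_i$ is $\lambda+\lambda'(\mu_i+o(1))$, of modulus at least $1/3$. Each integration by parts in $w_i$ gains a factor $T^{-\ve}+\sigma$. Hence $I$ is negligible.

For large arguments $\zeta$, the Fourier transform of the surface measure of $S^{d-3}$ is a sum of two terms $e^{\pm i|\zeta|}$ multiplied by symbols of order $-(d-3)/2$. The spectrum of $\psi$ avoids the origin. Therefore, for every fixed $C$, all real $v$ and all $L\geq0$,
$$
\int_{S^{d-3}}\psi(v-L\,e\cdot\vartheta)\,d\vartheta\ll(1+L)^{-(d-3)/2}\big(1+\big||v|-L\big|\big)^{-C}.
$$
Only those $w$ matter for which $L=T|\Delta|+O(T^\ve)$. If there are any, then $h\ll|\Delta|+T^{\ve-1}\ll\rho^2$. As $d\geq4$, the stated bound follows.
\end{proof}

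\begin{proof}[Proof of Proposition \ref{p:sphere}]
We have to sum $|I|$ over all quadruples in $P_B$. Put $Z:=n^3T^{-3}\rho^{-2}$. By separation, $\sum_{p'\neq p}|p-p'|^{-1}\ll n/\rho$ for each $p\in P_B$.
\begin{itemize}
\item Quadruples with at most two distinct points contribute, by Lemma \ref{l:three} and \eqref{eq:par},
$$
\ll T^\ve\Big(\frac nT+\frac{n^2}{T^2\rho}\Big)\ll T^\ve Z\,\frac{\rho T}n\ll T^\ve Z/R .
$$
\item Consider thin quadruples with at least three distinct points. Let $p_1,p_2$ realize the diameter $a$, and let $p_3\neq p_1,p_2$. Both $p_3$ and $p_4$ lie within $2/M$ of the segment $p_1p_2$. So there are $O(Ma)$ choices of $p_4$, and $\sum_{p_3}1/b\ll M\log M$ in the notation of Lemma \ref{l:three}. By that lemma, the contribution is
$$
\ll T^\ve\sum_{p_1\neq p_2}\frac{M^2}{T^3|p_1-p_2|}\ll T^\ve Z\,\frac{X^2}{n\rho}\ll T^\ve ZR^{-3/8}.
$$
\item Consider the thick quadruples not discarded by Lemma \ref{l:four}. Moving the origin to a corner of $B$ changes the expression defining $\Delta$ by $O(\rho h)=O(\rho^3)$. Hence, after dilating $B$ to the unit cube, all these quadruples are $(1/\rho,1)$-circular, and those with $|\Delta|\leq\rho^2/R$ are $(1/\rho,R)$-circular. For the others $(T|\Delta|)^{-1/2}\leq1/R$, by \eqref{eq:par}. The contribution is thus
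$$
\ll T^{\ve-3}\rho^{-2}\big\{R^{-1}W(1/\rho,1)+W(1/\rho,R)\big\}.
$$
By \eqref{eq:par}, Proposition \ref{p:circ} applies to both terms. It gives
$$
W(1/\rho,1)\ll T^\ve n^3R^{3/4},\qquad W(1/\rho,R)\ll T^\ve n^3R^{-1/4}.
$$
\end{itemize}
Each of the three contributions is $\ll T^\ve ZR^{-1/4}$.
\end{proof}

\section{The effective single distance theorem}\label{sec:main}

We first pass from the integral over $q$ to a sum over a second well-spaced set.

\begin{proposition}\label{p:bil}
Let $P,Q$ be well spaced, and let $T,t,\psi$ be as in Section \ref{sec:spheres}. Then
$$
\sum_{q\in Q}\Big|\sum_{p\in P}\psi\big(T(|p-q|^2-t)\big)\Big|\ll N^{3/2}T^{(d-3)/4+\ve}R^{-1/16}.
$$
\end{proposition}

\begin{proof}
Splitting $P$ and $Q$ into $2^d$ classes each, we may assume that both have mutual distances at least $1/M$. Cover $[0,1)^d$ by a grid of cubes $B$ of side $\rho$, with corners $o_B$. Let $f_B(q)$ be the part of the inner sum coming from $P\cap B$. Write $q=o_B+\sqrt s\,\vartheta$ with $\vartheta\in S^{d-1}$, so that
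$$
|p-q|^2=s-2\sqrt s\,\vartheta\cdot(p-o_B)+|p-o_B|^2 .
$$
Then $f_B(q)$ is negligible unless $s-t\ll\rho$. Cut this range into plates $\Pi$, of length $1/T$ in $s$ and of size $1/(\rho T)$ in $\vartheta$.

Apply to $f_B$ at most $d$ of the derivations $T^{-1}\partial_s$ and $(\rho T)^{-1}\partial_\vartheta$. The result is a sum of $O(1)$ terms, each a bounded function of $(s,\vartheta)$ times a function of the kind considered in Proposition \ref{p:sphere}. Indeed, $\psi$ is replaced by one of its derivatives, and $a_p$ is a monomial in $(p-o_B)/\rho$. Sobolev's inequality on each plate therefore gives
\begin{equation}\label{eq:plates}
\sum_B\sum_\Pi\sup_\Pi f_B^4\ll\rho^{-d}\,T(\rho T)^{d-1}\,\frac{T^\ve n^3}{R^{1/4}T^3\rho^2}=\frac{N^3\rho^{3d-3}T^{d-3+\ve}}{R^{1/4}} .
\end{equation}

Next we count the cubes $B$ for which two given points $q,q'\in Q$ lie in the same plate. The corner $o_B$ must lie within $O(\rho)$ of the sphere of radius $\sqrt t$ about $q$, which leaves $O(\rho^{1-d})$ cubes. If $q\neq q'$, we must also have $|q-q'|\ll1/(\rho T)$, and $o_B$ must lie in a slab of width $\asymp1/(T|q-q'|)\gg\rho$. This leaves $O(\rho^{1-d}/(T|q-q'|))$ cubes. Summing over $q,q'$ we get
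\begin{equation}\label{eq:mult}
\sum_B\sum_\Pi\#(Q\cap\Pi)^2\ll N\rho^{1-d}\Big(1+\frac N{T(\rho T)^{d-1}}\Big)\ll N\rho^{1-d}.
\end{equation}
Here we used that the fraction equals $(T_0/T)^{d+1}\rho T/n$, which is bounded by \eqref{eq:par}. Since $k^{4/3}\leq k^2$ for integers $k\geq0$, the result follows from \eqref{eq:plates}, \eqref{eq:mult} and H\"older's inequality.
\end{proof}

We come to the main result. For a well-spaced set $P$, let $E_P$ be the union of the cells which meet $P$.

\begin{theorem}\label{th:main}
Let $d\geq4$, fix $r_0>0$, and let $\alpha_d>2/(d+1)$ be defined by \eqref{eq:alpha}. For all well-spaced sets $P,Q$, all $r\geq r_0$ and all $\delta>0$ we have
\begin{multline*}
\mathcal D(r,\delta)=N^2\,\mathrm{vol}\{(x,y)\in E_P\times E_Q:\ r<|x-y|\leq r+\delta\}\\
+O\big(\delta N^{2-1/d}+N^{2-\alpha_d}\big),
\end{multline*}
where the implicit constant depends only on $d$ and $r_0$. In particular
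$$
\mathcal D(r,\delta)\ll\delta N^2+N^{2-\alpha_d}.
$$
\end{theorem}

\begin{proof}
Let $\mu_P$ be the counting measure of $P$, and let $m_P$ be $N$ times Lebesgue measure on $E_P$. Let $\nu$ and $\nu_0$ be the images of $\mu_P\times\mu_Q$ and $m_P\times m_Q$ under $(x,y)\mapsto|x-y|^2$. Both are supported in $[0,d]$, and $\nu_0$ has density $O(N^2)$. Put
$$
E:=N^{2-\alpha_d}=N^2T_0^{-1-\gamma}.
$$
We must show that $\nu(J)=\nu_0(J)+O(|J|N^2/M+E)$ for intervals $J\subset[t_0,1/t_0]$, where $t_0$ is fixed but arbitrary. Write $\phi_T(u):=T\phi(Tu)$. Put $T_-:=T_0^{1-\gamma}$, and choose $T_+\asymp T_0^{1+\gamma}$ so that $T_+/T_-$ is a power of $2$.

\medskip
\emph{Frequencies below $T_-$.} Let $k(x):=(1_J*\phi_{T_-})(|x|^2)$. Then
$$
\big((\nu-\nu_0)*\phi_{T_-}\big)(J)=(2\pi)^{-d}\int\widehat k\,\big(\widehat\mu_P\overline{\widehat\mu_Q}-\widehat m_P\overline{\widehat m_Q}\big)\,d\xi .
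$$
The range $|\xi|>T_-^{1+\ve}$ is negligible. The function $k$ is an average of indicator functions of spherical shells, so apart from a negligible term
$$
\widehat k(\xi)\ll\min\big(|J|,|\xi|^{-1}\big)(1+|\xi|)^{-(d-1)/2}.
$$
Convolve $\mu_P$ and $m_P$ with a Schwartz function at scale $1/L$, $L\geq1$, and use Plancherel's formula. We find that $\widehat\mu_P$ and $\widehat m_P$ have norms $\ll N^{1/2}(M+L)^{d/2}$ in $L^2(|\xi|\leq L)$. If $L\leq M$, their difference has norm $\ll NL/M$, because the two measures give the same mass to every cell. The same holds for $Q$. Summing over dyadic $L$ we get
\begin{equation}\label{eq:low}
\big((\nu-\nu_0)*\phi_{T_-}\big)(J)\ll|J|N^2/M+NT_-^{(d-1)/2+\ve}\ll|J|N^2/M+E .
\end{equation}
The same calculation, applied to $m_P,m_Q$ and the difference of $k$ and $1_J(|x|^2)$, controls the smoothing of $\nu_0$. The Fourier transform of this difference is $O(|\xi|^{-(d+1)/2})$. It is negligible for $|\xi|\leq T_-^{1-\ve}$, since $\phi$ has integral $1$ and all its higher moments vanish. Thus
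\begin{equation}\label{eq:cont}
(\nu_0*\phi_{T_-})(J)-\nu_0(J)\ll N^2T_-^{-(d+1)/2+\ve}\ll E .
\end{equation}

\emph{Frequencies between $T_-$ and $T_+$.} The function $\psi(u):=-\int_u^{2u}\phi$ is a real Schwartz function with spectrum in $1\leq|\lambda|\leq4$, and
$$
\big(\nu*(\phi_{2T}-\phi_T)\big)\big((-\infty,t]\big)=\sum_{p,q}\psi\big(T(|p-q|^2-t)\big).
$$
We have $N^{3/2}T_0^{(d-3)/4}=N^2/T_0$. So Proposition \ref{p:bil}, summed over dyadic $T$, gives
\begin{equation}\label{eq:mid}
\big(\nu*(\phi_{T_+}-\phi_{T_-})\big)(J)\ll N^2\,T_0^{-1+\gamma(d-3)/4-1/(80d)+\ve}\ll E,
\end{equation}
because $\gamma(d+1)/4<1/(80d)$. By \eqref{eq:low}--\eqref{eq:mid},
\begin{equation}\label{eq:smooth}
(\nu*\phi_{T_+})(J)=\nu_0(J)+O\big(|J|N^2/M+E\big)\ll(1+T_+|J|)E .
\end{equation}

\emph{Removal of the smoothing.} This is the usual Tauberian use of positivity, as in \cite{Ga}. Since $t_0$ was arbitrary, \eqref{eq:smooth} is available in a larger range, and the tails beyond that range are negligible in what follows. As $\nu\geq0$ and $\widehat\phi=1$ on the spectrum of $\kappa$,
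$$
\nu\big([t-T_+^{-1},t+T_+^{-1}]\big)\leq\int\kappa(T_+(u-t))\,d\nu(u)=\int\kappa(T_+(u-t))\,d(\nu*\phi_{T_+})(u).
$$
By partial integration and \eqref{eq:smooth}, the right side is $O(E)$. The function $1_J-1_J*\phi_{T_+}$ is bounded, and decays rapidly at scale $1/T_+$ away from the endpoints of $J$. Hence $\nu(J)=(\nu*\phi_{T_+})(J)+O(E)$, and \eqref{eq:smooth} completes the proof.
\end{proof}

Since Theorem \ref{th:main} has a main term, it also produces distances.

\begin{corollary}\label{c:gaps}
Let $d\geq4$ and suppose that $\Lambda\subset\RR^d$ meets every cube $z+[0,1)^d$, $z\in\mathbb Z^d$. There is a constant $C=C(d)$ such that for every $r\geq C$ some $p,q\in\Lambda$ satisfy
$$
r<|p-q|\leq r+Cr^{-\frac{d-1}{d+1}-\frac1{15d(d+1)}} .
$$
\end{corollary}

\begin{proof}
Take $M=\lceil2r\rceil$ and a well-distributed set $P=Q\subset M^{-1}\Lambda$. Apply Theorem \ref{th:main} at the distance $r/M$, with $\delta$ a large constant times $N^{-\alpha_d}$. The main term is $\gg\delta N^2$ and exceeds the error. The exponent in the statement is $1-d\alpha_d$.
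\end{proof}

The next corollary gives the conclusion of the Mattila--Sj\"olin theorem below dimension $(d+1)/2$, for Cantor sets built from arbitrary well-distributed sets.

\begin{corollary}\label{c:cantor}
Let $d\geq4$ and $1/\alpha_d<s<d$, and let $N_j=M_j^d$ increase sufficiently rapidly. For every choice of well-distributed sets $P_j$ with $N_j$ points, the compact set
$$
F:=\bigcap_{j\geq1}\big\{x:\ \mathrm{dist}(x,P_j)\leq N_j^{-1/s}\big\}
$$
has Hausdorff dimension at most $s$ and determines every distance in $[1/4,1/2]$.
\end{corollary}

\begin{proof}
Put $\varrho_j=N_j^{-1/s}$. The set $F$ is covered by $N_j$ balls of radius $\varrho_j$, which bounds its dimension. Given $r\in[1/4,1/2]$, we construct $p_j,q_j\in P_j$ with $r<|p_j-q_j|\leq r+\varrho_j/10$. Theorem \ref{th:main} provides $p_1,q_1$ in $[1/8,7/8]^d$. Given $p_j,q_j$, apply it with $\delta=\varrho_{j+1}/10$ to the parts of $P_{j+1}$ within $\varrho_j/2$ of $p_j$ and of $q_j$. For large $N_{j+1}$ the main term is at least $c_j\delta N_{j+1}^2$, where $c_j>0$ depends only on $d$ and $\varrho_j$. Since $1/s<\alpha_d$, it exceeds the error. The limits of $(p_j)$ and $(q_j)$ lie in $F$ and are at distance $r$.
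\end{proof}

We close with the limitations of the argument. The assumption $d\geq4$ is used in the recursion \eqref{eq:rec}. More fundamentally, it is used in Lemma \ref{l:four}: three spheres meet in a sphere of dimension $d-3$, and the gain for quadruples far from a circle comes from integrating over it. For $d=3$ there is no such gain, and we obtain nothing when $d=2$ or $3$. We have not optimized $\gamma$, and $\alpha_d$ remains well below the limit $2/d$ imposed by the lattice. Finally, the separation of the points is used throughout, so Corollary \ref{c:cantor} does not lower the Mattila--Sj\"olin threshold for arbitrary compact sets.

\end{document}
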